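\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{conjecture}{Conjecture}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Cset}{\mathbb C}
\newcommand{\Fset}{\mathbb F_3}

\title{Quantum Channels as Averages of Low-Rank Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Audenaert and Ruskai conjectured in 2007 that every quantum channel from $M_d$ to $M_n$ is the average of $n$ channels of Kraus rank at most $d$. We prove three results.
(1)~The conjecture holds for qutrit inputs ($d=3$) and every $n$. More precisely, a channel on $M_3$ of Kraus rank at most $3k$ is the average of $k$ channels of Kraus rank at most $3$.
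(2)~This more precise statement fails for every input dimension $d\ge4$.
(3)~For all $d$ and $n$, the conjecture becomes true if Kraus rank $9d/4$ is allowed. Rank $2d-1$ suffices if the weights may differ.
The conjecture itself remains open for $d\ge 4$.
\end{abstract}

\section{Introduction}

Our subject is the extension of the following elementary fact from quantum states to quantum channels. Throughout, $M_d$ is the algebra of complex $d\times d$ matrices, and an \emph{average} is a convex combination with equal weights.

\addtocounter{theorem}{-1}
\begin{theorem}\label{thm:states}
A density matrix of rank at most $k$ is the average of $k$ pure states.
\end{theorem}

\begin{proof}
Write the matrix as $\sum_j\lambda_jv_jv_j^*$ with at most $k$ orthonormal vectors $v_j$, and put $\zeta=e^{2\pi i/k}$. The vectors $x_m=\sum_j\zeta^{jm}\sqrt{\lambda_j}\,v_j$, for $m=1,\dots,k$, have unit length. The cross terms cancel in the average of the $x_mx_m^*$.
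\end{proof}

A \emph{channel} from $M_d$ to $M_n$ is a map
\[
\Phi(\rho)=\sum_{i=1}^R K_i\rho K_i^*,\qquad \sum_{i=1}^RK_i^*K_i=I,
\]
where the \emph{Kraus operators} $K_i$ are $n\times d$ matrices. The least possible $R$ is the \emph{Kraus rank} of $\Phi$. It equals the rank of the Choi matrix of $\Phi$, so it is at most $nd$. Extreme points of the convex set of channels have Kraus rank at most $d$~\cite{choi}, and channels of Kraus rank at most $d$ are called \emph{generalized extreme}. Theorem~\ref{thm:states} is the case $d=1$ of the following conjecture~\cite[Section~2]{ruskai}.

\begin{conjecture}[Audenaert and Ruskai]
Every channel from $M_d$ to $M_n$ is the average of $n$ channels of Kraus rank at most $d$.
\end{conjecture}

Fewer than $n$ terms cannot work for a channel of Kraus rank $nd$. The \emph{weak form} of the conjecture allows arbitrary weights.

\subsection*{Qutrit inputs}

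The conjecture is known for $n=2$~\cite{rsw,ruskai}, and Kumar and Wolf~\cite{kw} recently proved it for $d=2$. They also proved the weak form for $d=n=3$. This left open the case $d=n=3$ with equal weights, and both forms for $d=3$ and $n\ge4$. We settle all of these in Section~\ref{sec:qutrit}.

\begin{theorem}\label{thm:qutrit}
Let $d\le3$. Every channel from $M_d$ to $M_n$ of Kraus rank at most $kd$ is the average of $k$ channels of Kraus rank at most $d$. In particular, the Audenaert--Ruskai conjecture holds for $d=3$ and every $n$.
\end{theorem}

The new case is $d=3$; the proof covers $d\le 2$ on the way. Each term of the decomposition has to satisfy nine real equations. For $d=n=3$, the equivariant theorem of Kumar and Wolf handles eight, which is why it gives the weak form. That theorem applies to arbitrary continuous equations. Our proof uses the linearity of the equations instead, and ends with the fact that on a subset of the $8$-sphere, the cube of a two-dimensional cohomology class vanishes modulo~$3$.

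\subsection*{Larger inputs}

In Theorem~\ref{thm:qutrit} the number of terms depends only on the Kraus rank. Section~\ref{sec:larger} shows that this is possible exactly when $d\le 3$.

\begin{theorem}\label{thm:larger}
For every $d\ge4$ there is a channel from $M_d$ to $M_{2d^2}$ of Kraus rank $2d$ that is not a convex combination of two channels of Kraus rank at most $d$.
\end{theorem}

This does not refute the conjecture, which allows $2d^2$ terms for such a channel.

\subsection*{Relaxing the rank}

If a channel of Kraus rank $R$ is a convex combination of $N$ channels, one of them has Kraus rank at least $R/N$. In Section~\ref{sec:relax} we reach this bound up to an additive error that depends only on $d$.

\begin{theorem}\label{thm:relax}
Let $\Phi$ be a channel from $M_d$ to $M_n$ of Kraus rank at most $R$, where $R\ge d$, and let $N\ge1$.
\begin{enumerate}
\item[(a)] $\Phi$ is a convex combination of $N$ channels of Kraus rank at most $d+\lfloor (R-d)/N\rfloor$. If $N$ is a power of two, the weights can be taken equal.
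\item[(b)] $\Phi$ is the average of $N$ channels of Kraus rank at most $R/N+5d/4$.
\end{enumerate}
\end{theorem}

Taking $R=nd$ and $N=n$ gives the bounds $2d-1$ and $9d/4$ stated in the abstract. Thus the weak form holds in all dimensions if the $d$-dimensional environment of each term is enlarged by one qubit.

\subsection*{Related work}

Wang and Sanders~\cite{ws} base a method for simulating channels on the conjecture. Theorem~\ref{thm:qutrit} makes this assumption unnecessary for qutrits. Besides the results above, Kumar and Wolf~\cite{kw} prove the conjecture for classical-quantum and quantum-classical channels and on a set of positive measure in all dimensions. They also study decompositions that keep the rank at $d$ and use more terms. We claim nothing new for the case of Theorem~\ref{thm:relax} in which the rank bound equals $d$.

The reformulation of the conjecture in terms of projections appears in~\cite{kw}. Studying a system of real quadratic equations by a spectral sequence over its sphere of multipliers is a method of Agrachev; see~\cite{al}. The use of Steenrod operations to restrict the cohomology of subsets of a sphere goes back to Thom~\cite{thom}.

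For Theorem~\ref{thm:relax} we combine the Barvinok--Pataki bound on faces of spectrahedra~\cite{barvinok,pataki} with an argument of Barba et al.~\cite{barba}. They use the connectedness of the $1$-skeleton of $P\cap(-P)$ to find antipodal points on low-dimensional faces of a polytope $P$, and then iterate. Dobbins~\cite{dobbins} extended their theorem to any number of points.

\section{Qutrit inputs}\label{sec:qutrit}

We begin by translating Theorem~\ref{thm:qutrit} into a statement about projections. Fix Kraus operators $K_1,\dots,K_R$ of $\Phi$, some of which may be zero. For a Hermitian matrix $B\in M_R$ put
\[
\Phi_B(\rho)=\sum_{i,j}B_{ij}K_i\rho K_j^*,\qquad
\Psi(B)=\sum_{i,j}B_{ij}K_j^*K_i .
\]
Both expressions are linear in $B$, the matrix $\Psi(B)$ is Hermitian, and
\[
\Phi_I=\Phi,\qquad \Psi(I)=I,\qquad \Tr\Phi_B(\rho)=\Tr(\rho\,\Psi(B)).
\]
If $B=\sum_a b_ab_a^*$, then $\Phi_B$ has the Kraus operators $\sum_i(b_a)_iK_i$. This gives the following rule.
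\begin{quote}
$(*)$ If $B\ge0$ and $\Psi(B)=\lambda I$ with $\lambda>0$, then $\Phi_B/\lambda$ is a channel of Kraus rank at most $\rank B$. If $B\geq 0$ and $\Psi(B)=0$, then $\Phi_B=0$.
\end{quote}

\begin{proposition}\label{prop:projection}
Let $d\le3$, $k\ge2$ and $R=kd$. Let $S$ be a real vector space of traceless Hermitian $R\times R$ matrices with $\dim S\le d^2$. Then there is an orthogonal projection $P$ of rank $d$ such that $\Tr(PY)=0$ for all $Y\in S$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:qutrit} from Proposition~\ref{prop:projection}]
We use induction on $k$, the case $k=1$ being trivial. Take $R=kd$ Kraus operators. The $d^2$ real coordinates of $\Psi(B)$ have the form $\Tr(BA_\alpha)$ with $A_\alpha$ Hermitian. Let $S$ be spanned by the matrices $A_\alpha-(\Tr A_\alpha/R)I$. The projection $P$ of Proposition~\ref{prop:projection} satisfies $\Tr(PA_\alpha)=\Tr A_\alpha/k$ for all $\alpha$, that is, $\Psi(P)=I/k$. By $(*)$,
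\[
\Phi=\Phi_P+\Phi_{I-P}=\tfrac1k\Phi'+\tfrac{k-1}k\Phi'',
\]
where $\Phi'$ and $\Phi''$ are channels of Kraus rank at most $d$ and $(k-1)d$. Apply the induction hypothesis to $\Phi''$.
\end{proof}

The rest of this section proves Proposition~\ref{prop:projection}. All homology and cohomology has coefficients in $\Fset$. The spaces involved are compact semialgebraic sets or compact manifolds, so singular, \v Cech and sheaf cohomology agree.

\subsection*{Sublevel sets in the Grassmannian}

Let $G$ be the Grassmannian of rank-$d$ orthogonal projections in $M_R$. It is a closed oriented manifold of real dimension $D=2d(R-d)$. For a Hermitian matrix $Y$, let $y_1\ge\dots\ge y_R$ be its eigenvalues and let $v_1,\dots,v_R$ be corresponding orthonormal eigenvectors. For $J=\{j_1<\dots<j_d\}\subseteq\{1,\dots,R\}$ put
\[
y_J=y_J(Y)=\sum_a y_{j_a},\qquad c(J)=\sum_a(j_a-a).
\]
We write $J\le J'$ if $j_a\le j'_a$ for all $a$. In that case $y_J\ge y_{J'}$.

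The Schubert variety
\[
X_J=\bigl\{P\in G \bigm| \dim\bigl(\operatorname{im}P\cap\operatorname{span}(v_{j_a},\dots,v_R)\bigr)\ge d+1-a\ \text{ for all } a\bigr\}
\]
has real dimension $D-2c(J)$. Its homology class does not depend on the basis $v_1,\dots,v_R$, and the classes $[X_J]$ form a basis of $H_*(G)$. Let $s_J\in H^{D-2c(J)}(G)$ be the dual basis. If $P\in X_J$, the min-max principle shows that the $a$-th largest eigenvalue of the compression of $Y$ to $\operatorname{im}P$ is at most $y_{j_a}$. Hence
\begin{equation}\label{eq:schubert}
\Tr(PY)\le y_J\qquad\text{for } P\in X_J .
\end{equation}

\begin{lemma}\label{lem:sublevel}
Let $Y$ be Hermitian, let $t\in\Rset$, and put $G(Y,t)=\{P\in G\mid \Tr(PY)\le t\}$. The restriction map $H^*(G)\to H^*(G(Y,t))$ is onto, and its kernel is spanned by the $s_J$ with $y_J>t$.
\end{lemma}

\begin{proof}
Suppose first that the eigenvalues of $Y$ are distinct. The critical points of $P\mapsto\Tr(PY)$ are the projections $P_J$ onto $\operatorname{span}(v_j\mid j\in J)$, with critical values $y_J$. In the usual complex coordinates $z_{ij}$ ($i\in J$, $j\notin J$) at $P_J$, the second-order term is $\sum(y_j-y_i)|z_{ij}|^2$. So the critical points are nondegenerate and have even index. By Morse theory~\cite[\S3]{milnor}, which also covers critical values $t$, the dimension of $H_*(G(Y,t))$ is the number of $J$ with $y_J\le t$. By~\eqref{eq:schubert}, $G(Y,t)$ contains $X_J$ for each of these $J$. Thus $H_*(G(Y,t))$ maps isomorphically onto the span of these classes $[X_J]$. The lemma is the dual statement.

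For general $Y$, put $Y_m=Y-\frac1m\sum_j j\,v_jv_j^*$. This matrix has distinct eigenvalues, with the eigenvectors $v_j$ in the same order. The compact sets $G(Y_m,t)$ decrease to $G(Y,t)$. For large $m$ we have $y_J(Y_m)\le t$ exactly when $y_J(Y)\le t$. The lemma now follows from the continuity of \v Cech cohomology.
\end{proof}

\subsection*{The sphere of multipliers}

Assume that Proposition~\ref{prop:projection} fails for $S$. After enlarging $S$ we may assume $\dim S=d^2$. Let $\Sigma$ be the unit sphere of $S$ for the inner product $\Tr(XY)$. It has dimension $d^2-1$.

The orthogonal projection $f(P)$ of $P\in G$ onto $S$ is never zero, so $\varepsilon=\min_G\|f\|$ is positive. Define
\[
Z=\{(Y,P)\in\Sigma\times G\mid\Tr(PY)\le-\varepsilon\},
\]
with projections $\pi\colon Z\to\Sigma$ and $\pr\colon Z\to G$. The map $P\mapsto(-f(P)/\|f(P)\|,P)$ is a section of $\pr$. Therefore, if $\omega$ generates $H^D(G)$, then
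\begin{equation}\label{eq:nonzero}
\pr^*\omega\ne0 .
\end{equation}
We will contradict this by computing with $\pi$. Put
\[
C_J=\{Y\in\Sigma\mid y_J(Y)\le-\varepsilon\}.
\]

Since $\pi$ is proper, the stalk at $Y$ of the $q$-th direct image sheaf $\mathcal H^q$ of $\Fset$ under $\pi$ is $H^q(G(Y,-\varepsilon))$. The map $\pr$ induces a morphism from the constant sheaf $H^q(G)$ on $\Sigma$ to $\mathcal H^q$. By Lemma~\ref{lem:sublevel} this morphism is onto, and the stalk of its kernel at $Y$ is spanned by the $s_J$ of degree $q$ with $Y\notin C_J$. Hence $\mathcal H^q$ is the direct sum, over the $J$ with $D-2c(J)=q$, of the constant sheaves on the closed sets $C_J$. The Leray spectral sequence of $\pi$ (see~\cite[Chapter~IV]{bredon}) therefore reads
\begin{equation}\label{eq:leray}
E_2^{p,q}=\bigoplus_{D-2c(J)=q}H^p(C_J)\ \Longrightarrow\ H^{p+q}(Z).
\end{equation}
In total degree $D$, the only terms are the groups $H^{2c(J)}(C_J)$. The next lemma removes most of them.

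\begin{lemma}\label{lem:sets}
\begin{enumerate}
\item[(a)] If $c(J)<d$, then $y_J(Y)\geq 0$ for all $Y\in \Sigma$, so $C_J=\emptyset$.
\item[(b)] If $d=3$, $c(J)=3$ and $C_J\ne\emptyset$, then $J=\{2,3,4\}$, or else $R=6$ and $J=\{1,2,6\}$.
\item[(c)] If $d=3$ and $c(J)=4$, then $C_J\ne\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\{1,k+1,\dots,(d-1)k+1\}$. Each eigenvalue indexed by $T$ is the largest in a block of $k$ consecutive eigenvalues, so $ky_T\ge\Tr Y=0$. Thus $y_J\ge0$ and $C_J=\emptyset$ whenever $J\le T$.

The sets with $c(J)<d$ are $\{1\}$ for $d=1$; the sets $\{1,2\}$, $\{1,3\}$ for $d=2$; and the sets $\{1,2,3\}$, $\{1,2,4\}$, $\{1,2,5\}$, $\{1,3,4\}$ for $d=3$. Since $k\ge2$, all of them satisfy $J\le T$. This proves~(a).

Now let $d=3$. The sets with $c(J)=3$ are $\{1,2,6\}$, $\{1,3,5\}$ and $\{2,3,4\}$. The second always satisfies $J\le T$, and the first does so for $k\ge3$. This proves~(b).

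The sets with $c(J)=4$ are $\{1,2,7\}$ (only for $k\ge3$), $\{1,3,6\}$, $\{1,4,5\}$ and $\{2,3,5\}$. For $k\ge3$ the first three satisfy $J\le T$. Put $J^*=\{R+1-j\mid j\in J\}$, so that $y_J(-Y)=-y_{J^*}(Y)$. If $J\le J^*$, then $y_J(Y)+y_J(-Y)\ge0$, and $C_J$ cannot contain both $Y$ and $-Y$. This applies to $\{2,3,5\}$ for every $k\ge2$, and to $\{1,3,6\}$ for $k=2$.

There remains the case $R=6$ and $J=\{1,4,5\}$. Suppose that $C_J=\Sigma$. For every $Y\in\Sigma$, the condition $\Tr Y=0$ gives
\[
0<-2y_J=(y_3-y_4)-(y_1-y_2)-(y_5-y_6),
\]
and so $y_3>y_4$. The spaces $E(Y)=\operatorname{span}(v_1,v_2,v_3)$ therefore form a vector bundle on $\Sigma$, and $E(-Y)=E(Y)^\perp$. On a great $3$-sphere in $\Sigma$ this bundle is trivial, because $\pi_2(U(3))=0$. Let the $6\times3$ matrix $e(Y)$ be a continuous frame there. The function $h(Y)=\det[\,e(Y)\ \ e(-Y)\,]$ has no zero. Exchanging the two blocks of three columns shows that $h(-Y)=-h(Y)$. An odd map $S^3\to\Cset\setminus\{0\}$ contradicts the Borsuk--Ulam theorem.
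\end{proof}

If $d\le2$, we are done. Indeed, a nonempty $C_J$ has $2c(J)\ge2d>\dim\Sigma$ by part~(a). So~\eqref{eq:leray} gives $H^D(Z)=0$, contrary to~\eqref{eq:nonzero}.

\subsection*{The case $d=3$}

Now $\Sigma$ is an $8$-sphere, and the terms of~\eqref{eq:leray} with $c(J)=3$ need not vanish. We handle them with the following fact, which is an instance of Thom's method~\cite{thom}.

\begin{lemma}\label{lem:cube}
If $C$ is a compact semialgebraic subset of $S^8$ and $x\in H^2(C)$, then $x^3=0$.
\end{lemma}

\begin{proof}
We use the Steenrod operation $\mathcal P^1\colon H^i\to H^{i+4}$ for the prime $3$~\cite[Section~4.L]{hatcher}. It is natural, commutes with coboundary maps, and satisfies $\mathcal P^1(ab)=\mathcal P^1(a)\,b+a\,\mathcal P^1(b)$. It is the cube in degree $2$ and zero in degree $1$.

We may assume $C\neq S^8$. The class $x$ extends to a neighborhood of $C$, and so to a compact smooth $8$-manifold with boundary $U\subset S^8$ that contains $C$. Let $W$ be the closure of $S^8\setminus U$, and identify $H^*(U,\partial U)$ with $H^*(S^8,W)$ by excision.

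Take any $a\in H^2(S^8,W)$. Since $H^2(S^8)=0$, we have $a=\delta b$ for some $b\in H^1(W)$. Thus $\mathcal P^1a=\delta\mathcal P^1b=0$, and
\[
a\,x^3=\mathcal P^1(ax).
\]
The image of $ax$ in $H^4(S^8)$ is zero, so the image of $ax^3$ in $H^8(S^8)$ is zero too. In other words, $ax^3$ vanishes on the fundamental class of $(U,\partial U)$. As $a$ was arbitrary, Lefschetz duality gives $x^3=0$ in $H^6(U)$, and hence in $H^6(C)$.
\end{proof}

Return to~\eqref{eq:leray}. By Lemma~\ref{lem:sets}(a), the rows $q>D-6$ vanish. By Lemma~\ref{lem:sets}(c), we have $E_2^{8,D-8}=0$, since a proper closed subset of $S^8$ has no cohomology in degree $8$. The columns $p>8$ vanish as well. So only $E_2^{6,D-6}$ is left in total degree $D$. It lies in the top row, so no differential enters it. We obtain an injection
\begin{equation}\label{eq:edge}
H^D(Z)\hookrightarrow E_2^{6,D-6}=\bigoplus_{c(J)=3}H^6(C_J).
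\end{equation}
We show that each component of the image of $\pr^*\omega$ is zero. By Lemma~\ref{lem:sets}(b), there are at most two sets $J$ to consider.
\begin{itemize}
\item Let $J=\{2,3,4\}$. On $C_J$ we have $y_{\{1,3,4\}}\ge0>y_J$, so $y_1>y_2$. Hence the line $\ell(Y)=\Cset v_1$ depends continuously on $Y\in C_J$. Here $X_J=\{P\mid \operatorname{im}P\perp\ell(Y)\}$.
\item Let $R=6$ and $J=\{1,2,6\}$. On $C_J$ we have $y_{\{1,2,5\}}\ge0>y_J$, so $y_5>y_6$. Hence the line $\ell(Y)=\Cset v_6$ depends continuously on $Y\in C_J$. Here $X_J=\{P\mid \operatorname{im}P\supset\ell(Y)\}$.
\end{itemize}
In both cases the varieties $X_J$ form a fiber bundle $Z_J$ over $C_J$ whose fiber is a Grassmannian of real dimension $D-6$. By~\eqref{eq:schubert}, we have $Z_J\subseteq Z$.

Compare~\eqref{eq:leray} with the Leray spectral sequence of $Z_J\to\Sigma$. The latter also vanishes above the row $D-6$, and its direct image sheaf in that row is the constant sheaf on $C_J$. The class $s_{J'}$ takes the value $1$ on $[X_J]$ if $J'=J$, and $0$ otherwise. So restriction to $Z_J$ induces on $E_2^{6,D-6}$ the projection onto the summand $H^6(C_J)$. By naturality, the $J$-component in~\eqref{eq:edge} vanishes on every class that restricts to zero on $Z_J$.

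It remains to restrict $\pr^*\omega$ to $Z_J$. The bundle $Z_J$ is the pullback under $\ell\colon C_J\to\Cset P^{R-1}$ of the bundle
\[
F=\{(\ell,P)\mid\operatorname{im}P\perp\ell\}\quad\text{or}\quad F=\{(\ell,P)\mid\operatorname{im}P\supset\ell\},
\]
and the map $Z_J\to G$ factors through $F$. Let $u$ generate $H^2(\Cset P^{R-1})$. The base and the fiber of $F$ have only even-dimensional cohomology. By the Leray--Hirsch theorem, $H^*(F)$ is therefore generated over $\Fset[u]$ by classes of degree at most $D-6$. Consequently every class in $H^D(F)$, including the pullback of $\omega$, is divisible by $u^3$. So the restriction of $\pr^*\omega$ to $Z_J$ is divisible by $(\ell^*u)^3$, which is zero in $H^6(C_J)$ by Lemma~\ref{lem:cube}.

Now~\eqref{eq:edge} gives $\pr^*\omega=0$, contradicting~\eqref{eq:nonzero}. This proves Proposition~\ref{prop:projection}, and with it Theorem~\ref{thm:qutrit}.

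\section{Larger inputs}\label{sec:larger}

To prove Theorem~\ref{thm:larger}, we find $4d-1$ equations that no projection of rank $d$ in $M_{2d}$ satisfies, and then build them into a channel.

Fix a unit vector $e\in\Cset^{2d}$. The matrices $ev^*+ve^*$ with $v\in\Cset^{2d}$ form a real vector space of dimension $4d-1$. Let $Y_1,\dots,Y_{4d-1}$ be the traceless parts of a basis of this space. Suppose that a projection $P$ of rank $d$ satisfies $\Tr(PY_\alpha)=0$ for all $\alpha$. Then
\[
0=\Tr\bigl((P-\tfrac12I)(ev^*+ve^*)\bigr)=2\operatorname{Re}\,v^*(P-\tfrac12I)e
\]
for all $v$. Hence $Pe=e/2$, which is impossible for a projection.

Since $d\ge4$, we have $4d-1\le d^2-1$. So we can choose linearly independent traceless Hermitian matrices $H_1,\dots,H_{4d-1}\in M_d$. For small $\eta>0$, the matrix
\[
M=\frac1{2d}\,I+\eta\sum_\alpha Y_\alpha\otimes H_\alpha\ \in\ M_{2d}\otimes M_d
\]
is positive definite. Cut $M^{1/2}$ into $2d$ blocks $K_1,\dots,K_{2d}$ of $d$ columns each. These $2d^2\times d$ matrices are linearly independent, and $K_j^*K_i$ is the $(j,i)$ block of $M$. In the notation of Section~\ref{sec:qutrit},
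\begin{equation}\label{eq:example}
\Psi(B)=\frac{\Tr B}{2d}\,I+\eta\sum_\alpha\Tr(BY_\alpha)H_\alpha .
\end{equation}
In particular $\Psi(I)=I$, so the $K_i$ define a channel $\Phi$ of Kraus rank $2d$.

Suppose that $\Phi=\lambda\Phi_1+(1-\lambda)\Phi_2$, where $\Phi_1$ and $\Phi_2$ are channels of Kraus rank at most $d$. The Choi matrix of $\Phi_B$ is $VBV^*$, where the columns of the injective matrix $V$ are the vectorized $K_i$. The Choi matrix of $\lambda\Phi_1$ lies between $0$ and $VV^*$. Hence $\lambda\Phi_1=\Phi_B$ and $(1-\lambda)\Phi_2=\Phi_{I-B}$ for some $0\le B\le I$, and both $B$ and $I-B$ have rank at most $d$. This forces $B$ to be a projection of rank $d$. Since $\Phi_1$ preserves the trace, $\Psi(B)=\lambda I$. By~\eqref{eq:example}, $\Tr(BY_\alpha)=0$ for all $\alpha$, which we have ruled out. Theorem~\ref{thm:larger} follows.

\section{Relaxing the rank}\label{sec:relax}

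For Theorem~\ref{thm:relax} we replace projections by matrices $0\le B\le I$ in $M_R$ that are close to being projections. Let $\varphi(B)$ be the number of eigenvalues of $B$ in the open interval $(0,1)$, counted with multiplicity. Then
\begin{equation}\label{eq:ranks}
\rank B+\rank(I-B)=R+\varphi(B).
\end{equation}
We need two lemmas. The first is the Barvinok--Pataki bound~\cite{barvinok,pataki} in the form that suits us.

\begin{lemma}\label{lem:pataki}
Let $Q$ be the set of matrices $0\le B\le I$ that satisfy $m$ given real affine equations. If $B$ lies in a face of $Q$ of dimension at most one, and $m\le d^2+1$, then $\varphi(B)\le d$.
\end{lemma}

\begin{proof}
Consider the Hermitian matrices $\Delta$ that are supported on the span of the eigenvectors counted by $\varphi(B)$ and satisfy the homogeneous equations. They form a space of dimension at least $\varphi(B)^2-m$. For small $t$ we have $B\pm t\Delta\in Q$, so these points lie in every face containing $B$. Thus $\varphi(B)^2\le m+1<(d+1)^2$.
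\end{proof}

The second lemma takes the place of the walk along edges in~\cite{barba}, since our convex sets are not polytopes. Call a subset $T$ of a compact convex set \emph{saturated} if it is closed and contains, with each of its points, the smallest face containing that point.

\begin{lemma}\label{lem:skeleton}
Let $T_1$ and $T_2$ be nonempty saturated subsets of a finite-dimensional compact convex set $Q$. If $T_1\cup T_2$ contains all faces of dimension at most one, then $T_1\cap T_2\ne\emptyset$.
\end{lemma}

\begin{proof}
Suppose that $T_1$ and $T_2$ are disjoint. A face that meets $T_i$ has an extreme point in $T_i$, by saturation. We show by induction on $\dim F$ that all extreme points of a face $F$ lie in the same $T_i$. For $F=Q$ this is a contradiction.

If $\dim F\le1$, a relative interior point of $F$ lies in some $T_i$, and so $F\subseteq T_i$. Let $\dim F\ge2$, and consider the unit sphere of linear functionals on the direction space of $F$. Let $\Lambda_i$ consist of the functionals that attain their maximum over $F$ at some point of $T_i$. The sets $\Lambda_1$ and $\Lambda_2$ are closed and cover the sphere. They are disjoint, by the induction hypothesis applied to the face on which a functional is maximal. The sphere is connected, so one of them, say $\Lambda_1$, is the whole sphere. Every extreme point of $F$ maximizes some functional, and hence lies in $T_1$.
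\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}(a)]
Let $r=d+\lfloor(R-d)/N\rfloor$, and put $R_j=d-1+j(r-d+1)$ for $j\ge1$. Then
\[
R_1=r,\qquad R\le R_N,\qquad R_a+R_b=R_{a+b}+d-1 .
\]
It suffices to split a channel of Kraus rank at most $R_{a+b}$ into a convex combination of two channels of Kraus rank at most $R_a$ and $R_b$, with equal weights if $a=b$. The statement then follows by induction on $N$.

Take $R_{a+b}$ Kraus operators and define
\begin{gather*}
Q=\{B\mid 0\le B\le I,\ \Psi(B)\in\Rset I\},\\
T_1=\{B\in Q\mid\rank B\le R_a\},\qquad T_2=\{B\in Q\mid\rank(I-B)\le R_b\}.
\end{gather*}
The sets $T_i$ are closed. They are saturated, because passing from $B$ to another point of its smallest face cannot enlarge the image of $B$ or of $I-B$. Also $0\in T_1$ and $I\in T_2$.

The set $Q$ is defined by $d^2-1$ equations. On a face of dimension at most one, Lemma~\ref{lem:pataki} and~\eqref{eq:ranks} give
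\[
\rank B+\rank(I-B)\le R_{a+b}+d=R_a+R_b+1,
\]
so $B\in T_1\cup T_2$. By Lemma~\ref{lem:skeleton} there is a matrix $B\in T_1\cap T_2$. By $(*)$, the identity $\Phi=\Phi_B+\Phi_{I-B}$ is the required splitting, possibly with one weight equal to zero.

If $a=b$, we define $Q$ by the $d^2$ equations $\Psi(B)=I/2$ instead. This set contains $I/2$, and Lemma~\ref{lem:pataki} still applies. The reflection $B\mapsto I-B$ preserves $Q$ and exchanges $T_1$ and $T_2$. Since their union contains the extreme points of $Q$, both are nonempty. The same argument now gives a splitting with equal weights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:relax}(b)]
We first split with a prescribed weight $\lambda\in(0,1)$. Given $R'$ Kraus operators, let $B$ be an extreme point of
\[
\{B\mid 0\le B\le I,\ \Psi(B)=\lambda I,\ \Tr B=\lambda R'\}.
\]
This set contains $\lambda I$ and is defined by $d^2+1$ equations, so $\varphi(B)\le d$. The eigenvalue $1$ of $B$ has multiplicity at most $\Tr B$, and likewise for $I-B$. Therefore
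\begin{equation}\label{eq:weighted}
\rank B\le\lambda R'+d,\qquad\rank(I-B)\le(1-\lambda)R'+d .
\end{equation}

Write $N=2^{a_1}+\dots+2^{a_s}$ with $a_1<\dots<a_s=a$. By part~(a) we may assume $s\ge2$. We split off groups of $2^{a_1},\dots,2^{a_{s-1}}$ terms in this order. Suppose that the current channel is to be divided into $j$ terms and has Kraus rank at most $\mu j$; at the start, $j=N$ and $\mu=R/N$. Apply~\eqref{eq:weighted} with $\lambda=j'/j$, where $j'$ is the size of the next group.

The channel that is split off has Kraus rank at most $\mu j'+d$. By part~(a), it is the average of $j'$ channels of Kraus rank at most $\mu+d$. The remaining channel has Kraus rank at most $\mu(j-j')+d$. In the last step $j-j'=2^a$, and part~(a) applies to it in the same way. In each of the $s-2$ earlier steps $j-j'\ge2^a$, so we can continue with $\mu+d/2^a$ in place of $\mu$.

Since $s\le a+1$, all terms have Kraus rank at most
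\[
\frac RN+d+\frac{(a-1)d}{2^a}\le\frac RN+\frac{5d}4 .\qedhere
\]
\end{proof}

The smallest case of the conjecture that we leave open is $d=4$, $n=3$. Theorem~\ref{thm:larger} shows that a proof for $d\ge4$ will have to use the output dimension, and not only the bound $nd$ on the Kraus rank. Our proof of Theorem~\ref{thm:qutrit} is by contradiction, and it would be useful to have an efficient algorithm that finds the projection in Proposition~\ref{prop:projection}.

\end{document}
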